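\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\irr}{\mathrm{Irr}}

\title{Permutation-twisted modules of simple current extensions:\\ a short proof of the induction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lam and Yu on induced permutation-twisted modules for a simple current extension of $V^{\otimes k}$. The irreducibility of the induced module, its decomposition and the irreducibility of its multiplicity spaces all follow from exhibiting $n$ eigenvectors with distinct eigenvalues in one space of dimension $n$. The same eigenvalues classify and count the irreducible twisted modules. We also show that the counting formula of Lam and Yu needs a correction, and we prove the corrected formula.

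\vspace{.5em}
\noindent{\bf Keywords}: Vertex operator algebras, twisted modules, simple current extensions, permutation orbifolds.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra (VOA) and $G$ a finite group of automorphisms of $V$. Under suitable regularity assumptions, the irreducible modules of the fixed-point subalgebra $V^G$ are found inside the $g$-twisted $V$-modules with $g\in G$ \cite{DRX}. It is therefore important to be able to construct twisted modules. Two constructions concern us here. Barron, Dong and Mason \cite{BDM} attach to each $V$-module $W$ a module $T_\sigma(W)$ for $V^{\otimes k}$, twisted by the $k$-cycle $\sigma$. Yamauchi \cite{Y} induces modules of a VOA to twisted modules of a simple current extension.

Lam and Yu \cite{LY} combine the two. Let $U=\bigoplus_{\alpha\in D}U_\alpha$ be a $\sigma$-stable simple current extension of $V^{\otimes k}$. The stabilizer $D_W\le D$ of $T_\sigma(W)$ has a natural central extension $\widehat{D}_W$. A character $\chi$ of a maximal abelian subgroup $\widehat A$ of $\widehat D_W$ extends $T_\sigma(W)$ to the subalgebra $U_A$, and one can then induce to $U$. Their main theorem \cite[Theorem 5.2]{LY} says that the resulting module $X_\chi$ is an irreducible twisted $U$-module, and describes its multiplicity spaces. They also count the $\sigma$-twisted modules that contain $T_\sigma(W)$ \cite[Theorem 5.8]{LY}.

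The known approach to such results goes in stages. One matches modules of $U_{D_W}$ with projective representations of $D_W$, proves that induction from $U_{D_W}$ to $U$ preserves irreducibility, and applies Mackey's criterion to the induction from $\widehat A$ to $\widehat D_W$. The first two stages are carried out by Yamauchi \cite{Y} by means of a generalized twisted double, and in tensor categories by Shimizu and Yadav \cite[Section 4]{SY}; see also Fuchs, Runkel and Schweigert \cite{FRS}. The count in \cite{LY} uses in addition two intermediate subalgebras and the Schur--Weyl type duality of \cite{MT,DRX}.

In this article we replace these steps by one observation. The space $\Hom(T_\sigma(W),X_\chi)$ has dimension $n=|D_W/A|$, and it contains an eigenvector of $\widehat A$ whose translates have $n$ different eigenvalues. This gives all three parts of the main theorem, under the hypotheses of \cite{LY}. It also gives the count, because conjugating a module by a character of $D$ multiplies the eigenvalues by that character. We do not use the staged classification, Mackey's criterion, the duality theorem or the semisimplicity of the category of twisted $U$-modules. What we quote is the general background on twisted modules that is also the starting point of \cite{LY}.

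The counting theorem \cite[Theorem 5.8]{LY} turns out to be false as printed (Example \ref{ex}). Its formulas are correct for $U$-modules. For $U_{D_W}$-modules, for which they are stated, the group $(1-\sigma)D$ has to be replaced by $(1-\sigma)D_W$. We prove both versions together in Theorem \ref{count}. The main theorem is not affected.

The ingredients of our argument are not new. Induction from a maximal abelian subgroup was used by Miyamoto for code VOAs \cite{Mi98}, and Lam and Yamauchi observed in that setting that the restriction to the corresponding subalgebra is multiplicity-free \cite[Section 4]{LYa}. The action on multiplicity spaces in Lemma \ref{Q} is that of \cite[Section 2]{Y}. The subgroup $Z$ of Section \ref{S:class} is the untwisted stabilizer of conformal field theory (see \cite{FRS}). The eigenvector argument is the usual one for finite Heisenberg groups (see \cite{Mu}). Our contribution is to apply that argument directly to $X_\chi$, so that no classification is needed beforehand, and to correct the count.

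The article is organized as follows. Section 2 fixes notation, and Section 3 states the results that we quote. Section 4 introduces the multiplicity spaces. Section 5 contains the proof of the main theorem and the classification. Section 6 gives the counterexample.

\section{Basics}

We use the standard notions of VOA and ordinary twisted module \cite{DLM}. Let $B$ be a simple VOA and $M$ a nonzero $g$-twisted $B$-module. The vertex operator map $Y_M$ is injective, so its monodromy about $z=0$ determines $g$. In particular, nonzero modules twisted by different automorphisms are not isomorphic. For $h\in\Aut(B)$, we write $M\circ h$ for the space $M$ with vertex operators $Y_M(hv,z)$. It is an $h^{-1}gh$-twisted module.

An irreducible module of a VOA $R$ is a \emph{simple current} if its fusion product with each irreducible module is irreducible. Let $D$ be a finite abelian group. A \emph{$D$-graded simple current extension} of $R$ is a simple $D$-graded VOA $U=\bigoplus_{\alpha\in D}U_\alpha$ such that $U_0=R$ contains the conformal vector and the $U_\alpha$ are inequivalent simple currents. For a subgroup $E\le D$, the subalgebra
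\[
U_E=\bigoplus_{\alpha\in E}U_\alpha
\]
is an $E$-graded simple current extension of $R$. A character $h\in\irr(D)$ acts on $U_\alpha$ as the scalar $h(\alpha)$. By Schur's lemma, these are all the automorphisms of $U$ that fix $R$ pointwise.

\section{Permutation orbifold}

From now on, $V$ is a rational, $C_2$-cofinite, self-dual VOA of CFT type and $k\ge2$. We put $R=V^{\otimes k}$ and $\sigma=(1\,2\cdots k)\in\Aut(R)$.

\subsection{Structure of twisted modules}

\begin{thm}[{\cite{BDM}, \cite[Theorem B]{DLXY}}]\label{BDM}
There is an equivalence $W\mapsto T_\sigma(W)$ from $V$-modules to $\sigma$-twisted $R$-modules. The module $T_\sigma(W)$ is the space $W$, with the action determined by
\[
Y(u\otimes\mathbf 1\otimes\cdots\otimes\mathbf 1,z)=Y_W(\Delta_k(z)u,z^{1/k}),
\]
where $\Delta_k(z)$ is a universal expression in the Virasoro operators. For $V$-modules $M_1,\dots,M_k$,
\[
(M_1\otimes\cdots\otimes M_k)\boxtimes_RT_\sigma(W)\cong T_\sigma(M_1\boxtimes_V\cdots\boxtimes_VM_k\boxtimes_VW).
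\]
\end{thm}

\subsection{Tensor products for twisted modules}

The fixed-point subalgebra $R^\sigma$ has the properties assumed of $V$ \cite{Mi15,CM,Mc}, so its modules form a modular tensor category $\mathcal C$ \cite{H}. A VOA $B\supset R^\sigma$ with the same conformal vector is a commutative algebra in $\mathcal C$ \cite{HKL}. We denote by $\Rep(B)$ the category of left $B$-modules in $\mathcal C$.

\begin{thm}\label{Rep}
\begin{enumerate}
\item \textnormal{(\cite{KO,CKM}, \cite[Section 3]{DLXY})} $\Rep(R)$ is a fusion category under $\boxtimes=\boxtimes_R$. For twisted $R$-modules $N_1,N_2,N_3$ in $\Rep(R)$, the morphisms $N_1\boxtimes N_2\to N_3$ correspond to the intertwining operators of type $\binom{N_3}{N_1\ N_2}$, and the associativity constraint identifies products with iterates.
\item \textnormal{(\cite{K}, \cite[Main Theorem 1 and Section 4]{Mc})} Suppose that $B$ is simple and that $R^\sigma=B^G$ for a finite group $G\le\Aut(B)$. Then the simple objects of $\Rep(B)$ are the irreducible $g$-twisted $B$-modules with $g\in G$.
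\end{enumerate}
\end{thm}

If $R\subset B\subset B'$, then $B$ and $B'$ are algebras in $\Rep(R)$, and $\Rep(B)$ and $\Rep(B')$ are their categories of left modules. As for any inclusion of algebras, we have the adjunction
\begin{equation}\label{adj}
\Hom_{B'}(B'\boxtimes_BN,M)=\Hom_B(N,M).
\end{equation}
We suppress the associativity and unit constraints.

\section{Simple current extensions}

Let $U$ be a $D$-graded simple current extension of $R$, and let $H=\irr(D)\le\Aut(U)$. Assume that $\sigma$ permutes the isomorphism classes of the $U_\alpha$. Then $\sigma$ lifts to an automorphism of $U$ \cite[Theorem 3.3]{Sh}. We fix a lift and call it $\sigma$ again. It acts on $D$ by $\sigma(U_\alpha)=U_{\sigma\alpha}$. The group $G=H\langle\sigma\rangle$ is finite, and $U^G=R^\sigma$. For a lift of order $k$ it is the group $H\rtimes\langle\sigma\rangle$ of \cite{LY}, but we make no assumption on the order.

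An element $h\in H$ commutes with $\sigma$ if and only if $h(\sigma\alpha)=h(\alpha)$ for all $\alpha$. Thus $C_H(\sigma)$ is the annihilator of
\[
D'=(1-\sigma)D.
\]

Since $U$ is simple, the multiplication maps $\mu_{\alpha,\beta}\colon U_\alpha\boxtimes U_\beta\to U_{\alpha+\beta}$ are nonzero, and hence are isomorphisms. So $U_\alpha\boxtimes-$ is an autoequivalence of $\Rep(R)$. For $M\in\Rep(U)$, the action map $m_\alpha\colon U_\alpha\boxtimes M\to M$ is also an isomorphism. Indeed, it is onto because $m_\alpha\circ(1\boxtimes m_{-\alpha})=\mu_{\alpha,-\alpha}\boxtimes1$, and its source and target have the same length.

\subsection{The stabilizer and its central extension}

Fix an irreducible $V$-module $W$, and put
\[
T=T_\sigma(W),\qquad D_W=\{\alpha\in D\mid U_\alpha\boxtimes T\cong T\}.
\]
For each coset $s\in D/D_W$, choose $\gamma\in s$ and put $T^s=U_\gamma\boxtimes T$. The $T^s$ are simple and pairwise inequivalent. If $U_\gamma=M_1\otimes\cdots\otimes M_k$, then Theorem \ref{BDM} gives $T^s\cong T_\sigma(W^s)$ with $W^s=M_1\boxtimes_V\cdots\boxtimes_VM_k\boxtimes_VW$.

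Choose isomorphisms $I^\alpha\colon U_\alpha\boxtimes T\to T$ for $\alpha\in D_W$, with $I^0=1$. By Schur's lemma and associativity, there is a $2$-cocycle $\lambda$ on $D_W$ such that
\begin{equation}\label{lambda}
I^\alpha\circ(1\boxtimes I^\beta)=\lambda(\alpha,\beta)\,I^{\alpha+\beta}\circ(\mu_{\alpha,\beta}\boxtimes1).
\end{equation}
Let $\widehat D_W=\{c\widehat\alpha\mid c\in\C^*,\ \alpha\in D_W\}$ be the central extension of $D_W$ with
\[
\widehat\alpha\,\widehat\beta=\lambda(\alpha,\beta)^{-1}\,\widehat{\alpha+\beta}.
\]
This is the group $\widehat{D^t_W}$ of \cite{LY}; taking $\lambda^{-1}$ rather than $\lambda$, as in \cite{Y}, only inverts the central $\C^*$. On all modules for $\widehat D_W$ and its subgroups, $\C^*$ is understood to act by scalar multiplication. Such a module can be tensored with a character of $D_W$.

\subsection{Multiplicity spaces}

For $M\in\Rep(U)$, put $Q(M)=\Hom_R(T,M)$.

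\begin{lemma}\label{Q}
\begin{enumerate}
\item The rule $\widehat\alpha f=m_\alpha\circ(1\boxtimes f)\circ(I^\alpha)^{-1}$ makes $Q(M)$ a $\widehat D_W$-module, functorially in $M$. For $h\in H$ we have $Q(M\circ h)=h\otimes Q(M)$.
\item The $T^s$-isotypic component of $M$ is $Q(M)\otimes T^s$. For $\alpha\in D_W$, $U_\alpha$ acts on it as $\widehat\alpha\otimes J^\alpha_s$, where $J^\alpha_s\colon U_\alpha\boxtimes T^s\to T^s$ is an isomorphism independent of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $R$-morphism $f$ into $M$, write $f_\alpha=m_\alpha\circ(1\boxtimes f)$. Then
\[
(f\circ p)_\alpha=f_\alpha\circ(1\boxtimes p),\qquad (f_\beta)_\alpha=f_{\alpha+\beta}\circ(\mu_{\alpha,\beta}\boxtimes1),
\]
the second identity being the associativity of the action.

(1) By definition, $f_\alpha=(\widehat\alpha f)\circ I^\alpha$ for $f\in Q(M)$. Computing $(f_\beta)_\alpha$ with each of the two identities gives
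\[
\bigl(\widehat\alpha(\widehat\beta f)\bigr)\circ I^\alpha\circ(1\boxtimes I^\beta)=\bigl(\widehat{\alpha+\beta}\,f\bigr)\circ I^{\alpha+\beta}\circ(\mu_{\alpha,\beta}\boxtimes1).
\]
By \eqref{lambda}, this is the module law. Functoriality is clear, and passing to $M\circ h$ multiplies $m_\alpha$ by $h(\alpha)$.

(2) Recall that $T^s=U_\gamma\boxtimes T$. The map $f\mapsto f_\gamma$ is a bijection $Q(M)\to\Hom_R(T^s,M)$, because $U_\gamma\boxtimes-$ is an equivalence and $m_\gamma$ is invertible. Put $\kappa=\mu_{\gamma,\alpha}^{-1}\circ\mu_{\alpha,\gamma}$ and $J^\alpha_s=(1\boxtimes I^\alpha)\circ(\kappa\boxtimes1)$. Then
\[
(f_\gamma)_\alpha=(f_\alpha)_\gamma\circ(\kappa\boxtimes1)=(\widehat\alpha f)_\gamma\circ J^\alpha_s.\qedhere
\]
\end{proof}

\begin{rem}\label{es}
In \cite{LY}, intertwining operators $I^\alpha_s\colon U_\alpha\boxtimes T^s\to T^s$ are chosen separately for each $s$. Associativity of the action on $M=U\boxtimes T$ shows that the $J^\alpha_s$ satisfy \eqref{lambda} with the same $\lambda$. Since $I^\alpha_s$ is a multiple of $J^\alpha_s$, we may scale the $I^\alpha_s$ so that their cocycle is also $\lambda$. This justifies the use of one group $\widehat D_W$ for all $s$. Then $J^\alpha_s=e^s(\alpha)I^\alpha_s$ for a character $e^s$ of $D_W$, and relative to the $I^\alpha_s$ the multiplicity space of $T^s$ in $M$ is $e^s\otimes Q(M)$.
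\end{rem}

\section{Simple current extensions and permutation orbifolds}

\subsection{Induced modules}

Let $A\le D_W$ be a subgroup whose preimage $\widehat A$ is a maximal abelian subgroup of $\widehat D_W$, and put $n=|D_W/A|$. By a \emph{weight} we mean a linear character $\chi$ of $\widehat A$ that is the identity on $\C^*$. We write $F_\chi$ for the corresponding one-dimensional module. The weights of a $\widehat D_W$-module are those $\chi$ for which it contains $F_\chi$.

By \eqref{lambda}, the maps $\chi(\widehat\alpha)I^\alpha$ with $\alpha\in A$ make $T$ a $U_A$-module $T_\chi=F_\chi\otimes T$. The \emph{induced module} is
\[
X_\chi=U\boxtimes_{U_A}T_\chi.
\]
The following is the main theorem of Lam and Yu \cite[Theorem 5.2]{LY}.

\begin{thm}\label{main}
\begin{enumerate}
\item $X_\chi$ is an irreducible $g$-twisted $U$-module for some $g\in H\sigma\subset G$.
\item As a $U_{D_W}$-module,
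\[
X_\chi\cong\bigoplus_{s\in D/D_W}\Ind_{\widehat A}^{\widehat D_W}(e^s\otimes F_\chi)\otimes T_\sigma(W^s),
\]
and each multiplicity space has dimension $n=|D_W/A|$.
\item Each $\Ind_{\widehat A}^{\widehat D_W}(e^s\otimes F_\chi)$ is irreducible.
\end{enumerate}
\end{thm}

\begin{proof}
Multiplication identifies $\bigoplus_{\beta\in D/A}U_\beta\boxtimes U_A$ with $U$ as a right $U_A$-module. Hence, as $R$-modules,
\begin{equation}\label{size}
X_\chi\cong\bigoplus_{\beta\in D/A}U_\beta\boxtimes T\cong\bigoplus_{s\in D/D_W}(T^s)^{\oplus n}.
\end{equation}
In particular, $\dim Q(X_\chi)=n$. For $M\in\Rep(U)$, a map $f\in Q(M)$ is $U_A$-linear on $T_\chi$ exactly when $m_\alpha\circ(1\boxtimes f)=\chi(\widehat\alpha)f\circ I^\alpha$ for all $\alpha\in A$. So \eqref{adj} reads
\begin{equation}\label{wt}
\Hom_U(X_\chi,M)=\{f\in Q(M)\mid \widehat\alpha f=\chi(\widehat\alpha)f\text{ for all }\alpha\in A\}.
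\end{equation}
The identity map of $X_\chi$ thus gives a nonzero vector $v\in Q(X_\chi)$ of weight $\chi$.

For $\beta\in D_W$, define $c_\beta\in\irr(A)$ by $\widehat\alpha\widehat\beta=c_\beta(\alpha)\widehat\beta\widehat\alpha$. The map $\beta\mapsto c_\beta$ is a homomorphism, and its kernel is $A$ because $\widehat A$ is maximal abelian. The vector $\widehat\beta v$ has weight $c_\beta\chi$. As $\beta$ runs over representatives of $D_W/A$, the $n$ vectors $\widehat\beta v$ therefore have distinct weights, and so they form a basis of $Q(X_\chi)$. This says that
\[
Q(X_\chi)\cong\Ind_{\widehat A}^{\widehat D_W}F_\chi.
\]
A nonzero submodule contains a weight vector, hence one of the $\widehat\beta v$, hence all of them. So $Q(X_\chi)$ is irreducible. Since $e^s\otimes\Ind F_\chi\cong\Ind(e^s\otimes F_\chi)$, parts (2) and (3) follow from \eqref{size}, Lemma \ref{Q}(2) and Remark \ref{es}.

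If $M$ is a $U$-submodule of $X_\chi$, then $Q(M)$ is a submodule of $Q(X_\chi)$ and so has dimension $0$ or $n$. By Lemma \ref{Q}(2), this dimension is the multiplicity of every $T^s$ in $M$. Thus $M=0$ or $M=X_\chi$ by \eqref{size}. By Theorem \ref{Rep}(2), $X_\chi$ is an irreducible $g$-twisted module for some $g\in G$. As it contains the $\sigma$-twisted $R$-module $T$, we have $g|_R=\sigma|_R$, that is, $g\in H\sigma$.
\end{proof}

\subsection{Classification of twisted modules}\label{S:class}

Let $Z\le A$ be the image in $D_W$ of the center of $\widehat D_W$. For an irreducible twisted $U$-module $X$, put $S_X=\{h\in H\mid X\circ h\cong X\}$. Let $D''\le D$ be the annihilator of $S_X$, so that $U_{D''}=U^{S_X}$.

\begin{thm}\label{orbit}
The irreducible $g$-twisted $U$-modules, $g\in G$, that contain $T$ are the $X_\chi$, and they form a single $H$-orbit. For each such module $X$,
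\[
D''=Z,\qquad |D_W/D''|=n^2,\qquad D'\le D''.
\]
\end{thm}

\begin{proof}
By \eqref{wt} and Schur's lemma, a simple object $X$ of $\Rep(U)$ is isomorphic to $X_\chi$ if and only if $\chi$ is a weight of $Q(X)$. If $X$ contains $T$, then $Q(X)\neq0$ has a weight, so $X$ is some $X_\chi$. Lemma \ref{Q}(1) gives $X_\chi\circ h\cong X_{h\chi}$. Any two weights differ by a character of $A$, and this character extends to $D$. Hence there is only one orbit.

The weights of $Q(X_\chi)$ are the $c_\beta\chi$. So $h\in S_X$ if and only if $h|_A$ lies in the group $\{c_\beta\mid\beta\in D_W\}$, which has order $n$. Consequently $D''$ is the annihilator of this group in $A$. That annihilator is $Z$, and it has index $n$ in $A$ and index $n^2$ in $D_W$.

Finally, $X$ is $g$-twisted with $g\in H\sigma$, and $X\circ h\cong X$ forces $h^{-1}gh=g$. So $S_X\le C_H(g)=C_H(\sigma)$, which means that $D'\le D''$.
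\end{proof}

Since $D'\le Z$, every subgroup of $D$ that contains $Z$ is $\sigma$-stable. In particular, $U_A$ is $G$-stable and $T_\chi\subset X_\chi$ is a twisted $U_A$-module in the usual sense.

\begin{thm}\label{count}
Let $D_W\le E\le D$ and $d_E=|D_W/(1-\sigma)E|$. Let $j_E$ be the number of inequivalent irreducible $\sigma$-twisted $U_E$-modules that contain $T$. Suppose that $j_E\ne0$.
\begin{enumerate}
\item We have $d_E/j_E=n^2$.
\item Each of these modules is isomorphic to $\bigoplus_{s\in E/D_W}\C^n\otimes T_\sigma(W^s)$ as a twisted $R$-module. For $E=D_W$, this is $\C^n\otimes T_\sigma(W)$.
\item We have $j_E=|D''/(1-\sigma)E|$. For $E=D$, this is $|D''/D'|=|C_H(\sigma)/S_X|$.
\end{enumerate}
\end{thm}

\begin{proof}
The extension $U_E$ is $\sigma$-stable and has the same $D_W$, $\lambda$, $A$ and $Z=D''$ as $U$. So we may assume that $E=D$. Let $X$ be one of the modules being counted. By Theorem \ref{orbit}, the others are the $X\circ h$ with $h^{-1}\sigma h=\sigma$. Hence $j_D=|C_H(\sigma)/S_X|=|D''/D'|$ and $d_D/j_D=|D_W/D''|=n^2$. Part (2) is \eqref{size}.
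\end{proof}

\begin{rem}
Theorem 5.8 of \cite{LY} takes $j=j_{D_W}\neq0$ and $d=|D_W/D'|$, and asserts that $d/j=n^2$ and $j=|D''/D'|$. By Theorem \ref{count}, these formulas hold if and only if
\[
(1-\sigma)D_W=(1-\sigma)D.
\]
This condition is satisfied when $D_W=D$. It is also satisfied when $|D|$ is prime to $k$, since then $(1-\sigma)D'=D'$. These two cases cover the examples in \cite{LY}. In general, an element of $H$ can commute with $\sigma$ on a subalgebra without commuting with it on $U$, which is where the remark following \cite[Lemma 5.6]{LY} fails.

The statement in \cite{LY} becomes true word for word if one considers only those $U_{D_W}$-modules that occur in irreducible $\sigma$-twisted $U$-modules. Indeed, the $T$-isotypic component $Q(X_\chi)\otimes T$ is an irreducible $U_{D_W}$-module, and it determines the weights of $Q(X_\chi)$ and hence $X_\chi$. So the number of such modules containing $T$ is $j_D$.
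\end{rem}

\section{An explicit example}

We show directly, without using Section 5, that the correction is necessary.

\begin{exa}\label{ex}
Let $V=V_{\Z x}$ be the lattice VOA with $\langle x,x\rangle=8$, and let $N=V_{x/2+\Z x}$. Then $V\oplus N=V_{A_1}$. Take $k=2$, $U=V_{A_1}\otimes V_{A_1}$ and $W=V$, and let $\sigma$ exchange the two factors. Here $D=\Z_2^2$, and Theorem \ref{BDM} gives
\[
D_W=\{(0,0),(1,1)\}=D',\qquad U_{D_W}=(V\otimes V)\oplus(N\otimes N).
\]
Thus $d=|D_W/D'|=1$, while $(1-\sigma)D_W=0$.

The $\sigma$-twisted $U$-module $T_\sigma(V_{A_1})$ restricts to $T_\sigma(V)\oplus T_\sigma(N)$ over $V\otimes V$. By the fusion rules, $U_{D_W}$ preserves the first summand. So $T=T_\sigma(V)$ is an irreducible $\sigma$-twisted $U_{D_W}$-module.

Let $h\in H$ be the character $h(a,b)=(-1)^a$. On $U_{D_W}$ it commutes with $\sigma$, so $T\circ h$ is again $\sigma$-twisted. An isomorphism $T\to T\circ h$ would be a scalar, since $T$ is irreducible over $V\otimes V$. This is impossible, because $h$ changes the sign of the nonzero action of $N\otimes N$. Hence $j_{D_W}\ge2$, and $d/j_{D_W}$ is not an integer, contrary to \cite[Theorem 5.8(1)]{LY}. The values given by Theorem \ref{count} are $n=1$, $j_{D_W}=2$ and $j_D=1$.
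\end{exa}

\end{document}
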